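# The vanishing discount problem without convexity: polynomial counterexamples on the torus and analytic convergence on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziliotto showed that the solutions of a discounted Hamilton–Jacobi equation need not converge as the discount vanishes. His Hamiltonian is neither differentiable nor quasiconvex. We give an explicit family of polynomial Hamiltonians $H_\alpha$ on the two-torus, whose sublevel sets are round discs, for which convergence holds if and only if $\alpha$ is rational. We also give a polynomial counterexample of the form $F(p)+V(x)$, and one of degree four, the least possible degree. In dimension one we prove convergence for every real-analytic coercive Hamiltonian, and show that it can fail for $p^4+p^3+V(x)$ with $V\in C^\infty$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $H:\mathbb T^d\times\mathbb R^d\to\mathbb R$ be continuous and coercive in $p$, uniformly in $x$. By Lions, Papanicolaou and Varadhan [LPV], there is a unique constant $\bar H$ for which $H(x,Du)=\bar H$ has a viscosity solution. Let $u_\lambda$ be the viscosity solution of
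$$\lambda u_\lambda+H(x,Du_\lambda)=\bar H .$$
Write $\mathcal L(H)$ for the set of uniform cluster points of $u_\lambda$ as $\lambda\to0^+$. The question is whether $\mathcal L(H)$ is a single point.

### Known results

Davini, Fathi, Iturriaga and Zavidovique [DFIZ] proved convergence when $H$ is convex in $p$.

Gomes, Mitake and Tran [GMT] proved it, under a growth condition, when $e^{\mu H}$ is convex for some $\mu>0$. Their model case is $K(|p|)+V(x)$ with $K'(0)=0$, $K''(0)>0$ and $K'>0$ on $(0,\infty)$. They also treated one-dimensional multi-well Hamiltonians $F(p)+V(x)$ when $V$ has small oscillation, and left large oscillations open.

Ziliotto [Z] constructed a counterexample with $d=1$. His Hamiltonian comes from a stochastic game with a lacunary action set. It has infinitely many kinks and is not quasiconvex.

For related equations, Ishii [I] gave counterexamples for systems. Ni and Zavidovique [NZ] proved convergence for convex Hamiltonians with power-like nonlinear discounts, and announced counterexamples for infinitely flat discounts.

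For the equation above, I know of no earlier smooth or quasiconvex counterexample, and of no general convergence theorem for analytic Hamiltonians.

### New results

Call $H$ *polynomial* if it is a polynomial in $p$ whose coefficients are trigonometric polynomials in $x$. Let $\|t\|=\operatorname{dist}(t,\mathbb Z)$. A number $\alpha$ is *badly approximable* if $\inf_{q\ge1}q\|q\alpha\|>0$.

**Theorem 1.** For $\alpha\in\mathbb R$, define $H_\alpha=G^3+aG$ on $\mathbb T^2\times\mathbb R^2$, where
$$G(x,p)=(p_1+1+\sin x_1)^2+(p_2+\alpha)^2-1-\alpha^2,$$
$$a(x)=(1+\cos x_1)(1-\cos x_1)^2+(1+\cos x_1)^2\big[(\sin x_2-\alpha\sin x_1)^2+(1-\cos x_2)^2\big].$$
Then $u_\lambda$ converges if and only if $\alpha$ is rational. If $\alpha$ is irrational and not badly approximable, hence for almost every $\alpha$, then
$$\mathcal L(H_\alpha)=\{\cos x_1+c:\ -1\le c\le1\}.$$

Since $a\ge0$, every nonempty sublevel set of $H_\alpha(x,\cdot)$ is a Euclidean disc.

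**Theorem 2.** Let $W(x)=(1-\cos x_1)(1+\cos x_1)^2(2-\sin x_1)+1-\cos x_2$. Convergence fails for the following Hamiltonians on $\mathbb T^2\times\mathbb R^2$:

1. $H=(|p+P|^2-1)^3-W(x)^3$, for uncountably many $P\in\mathbb R^2$;
2. $H=|\hat p|^4+(\omega\cdot\hat p)^3+W(x)^2\,\omega\cdot\hat p$, where $\hat p=p+(\sin x_1,0)$ and $\omega=(\alpha,1)$, for a residual set of $\alpha\in[1,2]$.

Part 1 is the cell problem at $P$ for $K(|p|)+V(x)$ with $K(s)=(s^2-1)^3$. This $K$ meets the conditions of the model case of [GMT], except that $K'(1)=0$. The degree in part 2 is minimal, because a coercive polynomial of degree at most three is convex.

**Theorem 3.** Let $d=1$ and let $H$ be continuous and coercive. Suppose that $H$ is real-analytic or, more generally, that its graph over each rectangle $[0,2\pi]\times[-R,R]$ is subanalytic. Then $u_\lambda$ converges uniformly.

**Theorem 4.** There is $V\in C^\infty(\mathbb T)$ such that convergence fails for the quasiconvex Hamiltonian $p^4+p^3+V(x)$.

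The examples in Theorems 1 and 2 extend to $d>2$: add $p_3^2+\dots+p_d^2$ to $G$, $|p+P|^2$ or $|\hat p|^2$, which leaves $u_\lambda$ unchanged. Thus **analyticity forces convergence exactly when $d=1$, and smoothness forces it in no dimension.**

Theorem 3 is an analogue of the theorems of Bewley–Kohlberg [BK] and Bolte–Gaubert–Vigeral [BGV] for stochastic games, and it borrows their use of tame geometry. In Theorems 1 and 2, the characteristics of the limit equation form a linear flow on the torus with stopping points. Divergence of time averages for such flows was studied by Andersson and Guihéneuf [AG]; their results are not used here.

## 2. Standard facts

The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive constants independent of $\lambda$. We use the following facts; see [BCD], [L].

**(F1)** The discounted equation satisfies the comparison principle. If $\varphi$ solves $H(x,D\varphi)=\bar H$, then $\varphi-\max\varphi\le u_\lambda\le\varphi-\min\varphi$. The functions $u_\lambda$, $0<\lambda\le1$, are equi-Lipschitz, and every element of $\mathcal L(H)$ solves $H(x,Du)=\bar H$. Lipschitz viscosity solutions satisfy their equation almost everywhere.

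**(F2)** By comparison, $u_\lambda$ depends continuously on $\lambda>0$, and on $H$ within each family considered below. In particular, $\mathcal L(H)$ is nonempty, compact and connected.

**(F3)** Let $n>0$ be continuous and periodic on $\mathbb R^2$, and let $U$ be a viscosity solution of $|DU|=n$. Then
$$U(\xi(1))-U(\xi(0))\le\int_0^1 n(\xi)|\dot\xi|\,dt$$
for every Lipschitz curve $\xi$. For every $R>0$, equality holds up to an arbitrarily small error for some curve with $|\xi(1)-\xi(0)|=R$. This is the representation formula for the Dirichlet problem in a ball.

We also use an elementary implication for real numbers, with the convention $0/0=0$:
$$|e|\asymp|z|(s^2+z^2)\quad\Longrightarrow\quad |z|\asymp\frac{|e|}{s^2+|e|^{2/3}}.\tag{2.1}$$
Indeed, $|z|\lesssim|e|^{1/3}$ and $|z|\lesssim|e|/s^2$ give the upper bound. Inserting the first of these in $|z|\gtrsim|e|/(s^2+z^2)$ gives the lower bound. The right side of (2.1) increases with $|e|$.

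For $a\ge0$, let $Q(a,e)$ be the real root of $Q^3+aQ=e$. It is continuous, odd and increasing in $e$, and $|Q|$ is nonincreasing in $a$. Moreover
$$Q(s^2a,s^3e)=sQ(a,e)\quad(s>0),\qquad |Q(a,e)|\le\min\big(|e|^{1/3},|e|/a\big).\tag{2.2}$$

In Sections 3 and 4 we write $\lambda=\varepsilon^6$.

## 3. Proof of Theorem 1

### 3.1. Reduction to an eikonal equation

Put $\varphi=\cos x_1$, $\omega=(1,\alpha)$ and $\rho=|\omega|$. Then $G=|p-D\varphi+\omega|^2-\rho^2$. Hence $H_\alpha(x,D\varphi)=0$ and $\bar H=0$. The function $w=u_\lambda-\varphi$ satisfies $|w|\le1$ and, in the viscosity sense,
$$|Dw+\omega|^2=\rho^2+Q(a,-\lambda u_\lambda).\tag{3.1}$$
Integrating over $\mathbb T^2$ gives $\int|Dw|^2=O(\varepsilon^2)$. So every cluster point has the form $\varphi+c$ with $c\in[-1,1]$.

For small $\lambda$, let $n$ be the square root of the right side of (3.1), and set
$$\nu=\rho(n-\rho)=\big(\tfrac12+O(\varepsilon^2)\big)Q(a,-\lambda u_\lambda),\qquad \sigma(v)=\rho|v|-\omega\cdot v .$$
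Define the action of a curve in $\mathbb R^2$ by
$$\mathcal A(\xi)=\int\Big(\sigma(\dot\xi)+\nu(\xi)\frac{|\dot\xi|}{\rho}\Big)dt .$$
Applying (F3) to $U=w+\omega\cdot x$ gives two facts.

**(A1)** Every curve that projects to a closed curve in $\mathbb T^2$ has $\mathcal A\ge0$.

**(A2)** There are curves with $\mathcal A\le3$ whose endpoints are arbitrarily far apart.

The function $\sigma$ is convex, nonnegative and positively homogeneous, and it vanishes only on $\mathbb R_+\omega$. For $v=\tau\omega+(0,y)$ with $\tau>0$ and $y/\tau\to0$,
$$\sigma(v)=\frac{y^2}{\rho|v|+\omega\cdot v}=(1+o(1))\frac{y^2}{2\rho^2\tau}.\tag{3.2}$$

On $\mathbb T^2$, the function $a$ vanishes only at the origin and on the circle $x_1=\pi$. With $b_0=\frac12+\alpha^4$, Taylor expansion gives
$$a\big(\tau\omega+(0,y)\big)=(1+o(1))(4y^2+b_0\tau^4)\quad\text{as }(\tau,y)\to0,\tag{3.3}$$
$$a(\pi+\theta,x_2)=2\theta^2+O(\theta^4)\quad\text{uniformly in }x_2 .\tag{3.4}$$

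### 3.2. The balance that determines $c$

Fix a sequence $\lambda\to0$ along which $u_\lambda\to\varphi+c$. All limits in this subsection are taken along it. Put $\kappa=\pi/\rho^2$ and
$$\beta=\frac12\int_{\mathbb R}Q(2s^2,1-c)\,ds=\beta_0(1-c)^{2/3},\qquad
\gamma=\frac12\int_{\mathbb R}Q(b_0s^4,1+c)\,ds=\gamma_0(1+c)^{1/2}.$$
By (2.2), $\beta_0$ and $\gamma_0$ are finite positive constants independent of $c$. For integers $q\ge1$, define
$$J_\varepsilon(q)=\beta\varepsilon q+\kappa\frac{\|q\alpha\|^2}{\varepsilon^3q},\qquad
\tilde J_\varepsilon(q)=\beta\varepsilon q+\kappa\frac{(\|q\alpha\|-\varepsilon^{6/5})_+^2}{\varepsilon^3q}.$$

**Proposition 5.**

(a) If $q=q(\varepsilon)$ and $\varepsilon q$ is bounded, then $\liminf J_\varepsilon(q)\ge\gamma$.

(b) If $c<1$, then $\limsup\,\min_{q\ge1}\tilde J_\varepsilon(q)\le\gamma$.

The idea is that a curve gains $\gamma\varepsilon^3$ by passing through the origin. It pays $\beta\varepsilon^4$ for each crossing of the circle $x_1=\pi$, and it pays (3.2) for deviating from the direction $\omega$. By (A1) and (A2), the cheapest return to the origin must balance the gain.

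*Proof.* **Step 1: estimates on $\nu$.** Let $r=\varepsilon^{3/5}$. For $z\in2\pi\mathbb Z^2$, define the box
$$R_z=z+\{\tau\omega+(0,y):\ |\tau|\le r,\ |y|\le r^2\}.$$
Define three nonnegative Borel functions of one variable:

- $h(t)=\frac12Q\big(2(t-\pi)^2,\lambda(1-c)\big)$ on $[0,2\pi]$, extended periodically;
- $\zeta(t)=\sup\{|\nu(x)-h(t)|:\ x_1=t,\ x\text{ lies in no box}\}$, which is periodic;
- $k(t)=\max_{|y|\le r^2}|\nu(t\omega+(0,y))-h(t)|$ for $|t|\le r$, and $k(t)=0$ otherwise.

All three are $O(\varepsilon^2)$. We claim that
$$\int_0^{2\pi}h=(\beta+o(1))\varepsilon^4,\qquad\int_0^{2\pi}\zeta=o(\varepsilon^4),\qquad\int_{\mathbb R}k\le(\gamma+o(1))\varepsilon^3.\tag{3.5}$$

The first relation follows from (2.2) with $t=\pi+\varepsilon^2s$.

For the second, first let $|\theta|\le\pi/2$. Then $a(\pi+\theta,x_2)\gtrsim\theta^2$, so $\zeta(\pi+\theta)\lesssim\min(\varepsilon^2,\varepsilon^6/\theta^2)$. By (3.4) and the continuity of $Q$, $\varepsilon^{-2}\zeta(\pi+\varepsilon^2s)\to0$ for each $s$. By dominated convergence, this range contributes $o(\varepsilon^4)$. For $|x_1|\le\pi/2$ and $x$ outside the boxes, (3.3) gives $a\gtrsim r^4+x_1^4$, while $h(x_1)\lesssim\varepsilon^6$. This range contributes $O(\varepsilon^6/r^3)=O(\varepsilon^{21/5})$.

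For the third, (3.3) gives $k(t)\lesssim\min(\varepsilon^2,\varepsilon^6/t^4)$ and $\limsup\varepsilon^{-2}k(\varepsilon s)\le\frac12Q(b_0s^4,1+c)$. The reverse Fatou lemma completes the proof of (3.5).

**Step 2: proof of (a).** We may assume that $c>-1$ and, passing to a subsequence, that $J_\varepsilon(q)$ is bounded. Let $p$ be an integer nearest to $q\alpha$. Then $|p/q-\alpha|=O(\varepsilon^{3/2})$. Consider the curve
$$\xi(t)=(t,pt/q),\qquad -\pi\le t\le2\pi q-\pi,$$
which projects to a closed curve.

Since $c>-1$, we have $\nu\le0$ in all boxes for small $\varepsilon$. Hence $\nu(x)\le h(x_1)+\zeta(x_1)$ everywhere. For $|t|\le r$, the curve lies in $R_0$. At $t=\varepsilon s$, with $s$ fixed, its $y$-coordinate is $O(\varepsilon^{5/2})=o(\varepsilon^2)$. So (3.3) gives
$$\varepsilon^{-2}\nu(\xi(\varepsilon s))\to-\tfrac12Q(b_0s^4,1+c).$$
Using Fatou's lemma on $[-r,r]$ and (3.5) elsewhere, we get
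$$\int\nu(\xi)\,dt\le q(\beta+o(1))\varepsilon^4-(\gamma-o(1))\varepsilon^3 .$$
The speed $|\dot\xi|$ is constant and tends to $\rho$. By (3.2), $\int\sigma(\dot\xi)\,dt=(1+o(1))\kappa\|q\alpha\|^2/q$. Therefore (A1) gives $0\le J_\varepsilon(q)-\gamma+o(1)$.

**Step 3: a lower bound for the action.** Assume $c<1$, so that $\beta>0$. Fix $\eta\in(0,1)$. There is $C_\eta$ such that
$$(1-\eta)v_1-C_\eta\sigma(v)\le|v|/\rho\le(1+\eta)v_1+C_\eta\sigma(v)\qquad(v\in\mathbb R^2).$$
Indeed, for unit vectors near $\omega/\rho$ this holds without the $\sigma$ terms, and on the remaining unit vectors $\sigma$ is bounded below by a positive constant.

Suppose that $x$ lies in no box other than $R_z$. Then $\nu(x)\ge h(x_1)-\zeta(x_1)-k(x_1-z_1)$. For small $\varepsilon$ it follows that
$$\sigma(v)+\nu(x)\frac{|v|}\rho\ge(1-\eta)\sigma(v)+\Big[(1-\eta)h(x_1)-(1+\eta)\big(\zeta(x_1)+k(x_1-z_1)\big)\Big]v_1 .$$
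The bracket depends only on $x_1$. So the integral of the last term along a curve depends only on the endpoints. Set
$$\ell=\int_0^{2\pi}\big((1-\eta)h-(1+\eta)\zeta\big)=\big((1-\eta)\beta+o(1)\big)\varepsilon^4,\qquad
\Phi(v)=(1-\eta)\sigma(v)+\frac{\ell v_1}{2\pi},$$
$$g=(1+\eta)\int_{\mathbb R}k+4\int_0^{2\pi}(h+\zeta)\le\big((1+\eta)\gamma+o(1)\big)\varepsilon^3 .$$
Consider a curve from $x$ to $x'$ that meets at most one box, apart from its final point. Integrating the pointwise inequality and using the convexity of $\sigma$ gives
$$\mathcal A\ge\Phi(x'-x)-g.\tag{3.6}$$
The second term in $g$ accounts for an incomplete period of $h$ and $\zeta$.

For small $\varepsilon$ we have $\Phi(v)\gtrsim|v|$ on $\{v_1\le0\}$, and $\Phi>0$ on $\{v_1>0\}$. Hence $\Phi(v)\ge d_\varepsilon|v|$ for all $v$, with some $d_\varepsilon>0$.

**Step 4: proof of (b).** We claim that there are points $x\in R_z$ and $x'\in R_{z'}$, with $z\ne z'$, such that
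$$\Phi(x'-x)\le g+\varepsilon^4.\tag{3.7}$$
Suppose not. Take a curve from (A2) whose endpoints are at distance $R$. Cut it when it first meets a box, and then each time it meets a box different from the last one visited. This produces $N\ge0$ pieces joining different boxes and at most two other pieces. Inequality (3.6) applies to every piece. Summing in two ways gives
$$3\ge N\varepsilon^4-2g,\qquad 3\ge d_\varepsilon R-(N+2)g .$$
For fixed $\varepsilon$, the first inequality bounds $N$, and the second then bounds $R$. This contradicts (A2), and (3.7) follows.

Write $z'-z=2\pi(q,p)$. If $q\le0$, then $\Phi(z'-z)\gtrsim1$ and $\Phi(x'-x)=\Phi(z'-z)+O(r)$, contradicting (3.7). So $q\ge1$, and $x'-x=\tau\omega+(0,y)$ with
$$|\tau-2\pi q|\le2r,\qquad|y|\ge2\pi(\|q\alpha\|-r^2)_+ .$$
By (3.7), $\sigma(\omega+(0,y/\tau))\to0$, so $y/\tau\to0$. Now (3.2) and (3.7) give
$$(1-\eta)(1-o(1))\,\tilde J_\varepsilon(q)\le(1+\eta)\gamma+o(1).$$
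Since $\eta$ is arbitrary, (b) follows. ∎

### 3.3. Arithmetic

**Case 1: $\alpha$ is rational.** Apply (a) with a fixed $q$ such that $q\alpha\in\mathbb Z$. This gives $\gamma=0$, so $c=-1$ for every cluster point. Thus $u_\lambda\to\varphi-1$.

**Case 2: $\alpha$ is irrational and not badly approximable.** The continued fraction convergents $p_n/q_n$ satisfy
$$\frac1{2q_{n+1}}\le|q_n\alpha-p_n|\le\frac1{q_{n+1}}.$$
We restrict to a subsequence of indices $n$ along which $q_{n+1}/q_n\to\infty$.

Put $\delta_n=q_n\|q_n\alpha\|\to0$ and $\varepsilon=\delta_n^{1/2}/q_n$, and extract a subsequence along which $u_\lambda$ converges. Then $J_\varepsilon(q_n)=(\beta+\kappa)\delta_n^{1/2}\to0$. By (a), $\varphi-1\in\mathcal L(H_\alpha)$.

Next fix $L\ge1$, put $\varepsilon=L/q_{n+1}$, and extract a limit $\varphi+c_L$. Let $1\le q\le q_{n+1}/2$.

- If $q=jq_n$, then $\|q\alpha\|=j\|q_n\alpha\|$.
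- If $q_n\nmid q$, then $\|q\alpha\|\ge\frac1{q_n}-\frac q{q_nq_{n+1}}\ge\frac1{2q_n}$.

In both cases,
$$\|q\alpha\|\ge\frac\varepsilon{2L},\qquad\frac{\|q\alpha\|^2}{\varepsilon^3q}\ge\frac{q_{n+1}}{4L^3q_n}.$$
So $\tilde J_\varepsilon(q)\to\infty$ uniformly for these $q$. For $q>q_{n+1}/2$ we have $\tilde J_\varepsilon(q)\ge\beta L/2$. By (b), or trivially if $c_L=1$,
$$\beta_0(1-c_L)^{2/3}L/2\le\sqrt2\,\gamma_0 .$$
Hence $c_L\to1$ as $L\to\infty$. By (F2), every $c\in[-1,1]$ occurs.

**Case 3: $\|q\alpha\|\ge\delta/q$ for all $q\ge1$, with $\delta>0$.** Suppose that the whole family converges to $\varphi+c$.

For $L\ge1$, Dirichlet's theorem gives $q\le L/\varepsilon$ with $\|q\alpha\|\le\varepsilon/L$. Then $q\ge\delta L/\varepsilon$, so
$$J_\varepsilon(q)\le\beta L+\frac{\kappa}{\delta L^3}.\tag{3.8}$$
If $c=1$, then $\beta=0<\gamma$, and (3.8) contradicts (a) for large $L$. So $c<1$ and $\beta>0$.

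By (3.8), the minimizers of $J_\varepsilon$ and of $\tilde J_\varepsilon$ have $\varepsilon q$ bounded. For such $q$ we have $\|q\alpha\|\gtrsim\varepsilon$, so the two minima differ by $o(1)$. Proposition 5 therefore gives $\min_qJ_\varepsilon(q)\to\gamma$. Also $J_\varepsilon(q)\ge\beta\varepsilon q+\kappa\delta^2(\varepsilon q)^{-3}$, so $\gamma>0$. With $t=\beta\varepsilon^4$, this says that
$$m(t):=\min_{q\ge1}\Big(tq+\kappa\frac{\|q\alpha\|^2}q\Big)\sim Mt^{3/4}\quad\text{as }t\to0,\qquad\text{for some }M>0 .$$

If $q$ is a minimizer at $t$, then $m(st)-m(t)\le(s-1)tq$ for all $s>0$. Let $t\to0$, and then let $s\to1$ from each side. We obtain $qt^{1/4}\to\frac34M$ for every choice of minimizers.

Locally, $m$ is the minimum of finitely many affine functions, and the minimizers tend to infinity as $t\to0$. So there are arbitrarily small $t$ with two minimizers $q<q'$. For these, $q'-q=o(t^{-1/4})$. Moreover $\kappa\|q\alpha\|^2\le q\,m(t)=O(t^{1/2})$, and likewise for $q'$. Hence
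$$(q'-q)\,\|(q'-q)\alpha\|=o(t^{-1/4})\,O(t^{1/4})\to0 .$$
This contradicts the assumption on $\alpha$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### 4.1. A lemma on linear flows

On $\mathbb R^2/\mathbb Z^2$, let $A=(0,0)$ and $B=(s,0)$ with $0<s<1$. Let $\omega=(\alpha,1)$ with $\alpha>0$. Let $W\ge0$ be continuous and vanish only at $A$ and $B$, with
$$W\asymp|\theta|^2\ \text{ near }A,\qquad W\asymp(\theta_1-s)^4+\theta_2^2\ \text{ near }B.$$
Along a sequence $\lambda\to0$, let $f_\lambda$ be continuous functions converging uniformly to $f$. Let $K_\lambda$ be continuous, with the sign of $-f_\lambda$, and suppose that
$$|K_\lambda|\asymp\frac{|\lambda f_\lambda|}{W^2+|\lambda f_\lambda|^{2/3}} .$$

**Lemma 6.**

(a) Suppose that $\alpha$ is rational and that there are Lipschitz functions $w_\lambda$ on the torus with $\omega\cdot Dw_\lambda\le K_\lambda$ a.e. Then $f(A)\le C\max(-f(B),0)$. Here $C$ depends only on an upper bound for $\alpha$ and on the constants in the three relations $\asymp$.

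(b) Suppose that $\alpha$ is badly approximable and $f(B)<0$. Then for small $\lambda$ there is a smooth function $\psi$ on the torus with
$$|D\psi|\lesssim\varepsilon^2,\qquad K_\lambda-\omega\cdot D\psi\gtrsim\varepsilon^{7/2}.$$

*Proof.* (a) All orbits of $\omega$ are closed. By Fubini's theorem, $K_\lambda$ has nonnegative integral over almost every orbit. By continuity this holds for every orbit.

Assume $f(A)>0$. In one minimal period, the orbit of $A$ passes through $A$ once and through $B$ at most once. At time $t$ from either passage, $W\asymp t^2$. For fixed $t_0>0$ and small $e>0$,
$$\int_{-t_0}^{t_0}\frac{e\,dt}{t^4+e^{2/3}}\asymp e^{1/2},$$
with absolute constants. Given $\eta>0$, choose $t_0$ small. The passage through $A$ then contributes at most $-C^{-1}(\lambda f(A))^{1/2}$. A passage through $B$ contributes at most $C\lambda^{1/2}(\max(-f(B),0)+\eta)^{1/2}$. The rest of the orbit contributes $O(\lambda)$. Divide by $\lambda^{1/2}$, let $\lambda\to0$, and then let $\eta\to0$.

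(b) Let $\|q\alpha\|\ge\delta/q$ for all $q\ge1$. Any $n+1$ consecutive points of an orbit of the rotation by $\alpha$ are $\delta/n$-separated. Any $n$ consecutive points are $O(1/n)$-dense. To see the latter, Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le n$ and $|q\alpha-p|\le1/n$. Then $q\ge\delta n$, and the first $q$ points lie within $1/n$ of $q$ equally spaced points.

Take $\chi\in C_c^\infty((-2,2)^2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^2$. Define on the torus
$$k_B=\varepsilon^2\chi\Big(\frac{\theta_1-s}{\varepsilon^{1/2}},\frac{\theta_2}\varepsilon\Big),\qquad
k_A=\frac{\varepsilon^6}{(\varepsilon^2+\sin^2\pi\theta_1+\sin^2\pi\theta_2)^2}.$$
On a fixed neighbourhood of $B$ we have $K_\lambda\ge0$. On the support of $k_B$ we have $W\lesssim\varepsilon^2$, so $K_\lambda\gtrsim\varepsilon^2$. Outside that neighbourhood, $|K_\lambda|\lesssim k_A$. Thus $K_\lambda\ge k:=C_0^{-1}k_B-C_0k_A$ for some constant $C_0$.

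Let $N=\lceil L\varepsilon^{-1/2}\rceil$, where $L\ge1$ will be chosen. An orbit segment of duration $N$ lies in $N+1$ consecutive *passes* $\{(y_j+\alpha t,t):|t|\le\frac12\}$, and contains at least $N-1$ of them. The $y_j$ are consecutive points of the rotation.

On the $j$-th pass, the distance to $A$ is comparable to $\|y_j\|+|t|$. So the integrals of $k_A$ and $|Dk_A|$ over it are $\lesssim\varepsilon^6(\varepsilon+\|y_j\|)^{-3}$ and $\lesssim\varepsilon^6(\varepsilon+\|y_j\|)^{-4}$, respectively. By separation, the integrals over the segment satisfy
$$\int k_A\lesssim\varepsilon^3+\varepsilon^6N^3,\qquad\int|Dk_A|\lesssim\varepsilon^2+\varepsilon^6N^4 .$$

By density, for large $L$ there are $\gtrsim L$ complete passes with $\|y_j-s\|\le\frac12\varepsilon^{1/2}$. Each contributes at least $2\varepsilon^3$ to $\int k_B$. By separation, $O(L)$ passes meet the support of $k_B$. Each contributes $O(\varepsilon^2)$ to $\int|Dk_B|$.

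The constants in these estimates do not depend on $L$. We can therefore fix $L$ so large that, for small $\varepsilon$ and all $\theta$,
$$\int_0^Nk(\theta-t\omega)\,dt\ge\varepsilon^3,\qquad\int_0^N|Dk(\theta-t\omega)|\,dt\lesssim\varepsilon^2 .$$
Set $\psi(\theta)=\int_0^N(1-t/N)\,k(\theta-t\omega)\,dt$. Then $|D\psi|\lesssim\varepsilon^2$, and integration by parts gives
$$\omega\cdot D\psi=k-\frac1N\int_0^Nk(\theta-t\omega)\,dt\le K_\lambda-\frac{\varepsilon^3}N .$$
Since $N\asymp\varepsilon^{-1/2}$, this proves (b). ∎

### 4.2. A Baire category argument

In the $x$-coordinates, let $A=(0,0)$ and $B=(\pi,0)$. For each part of Theorem 2 we use a family of Hamiltonians with $\bar H=0$, parametrized by a compact interval. We also use a continuous, strictly increasing function $\alpha$ of the parameter. We will prove:

**(R)** If $\alpha$ is rational, every cluster point satisfies $u(B)\le-\delta_0$, where $\delta_0>0$ does not depend on the parameter.

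**(D)** If $\alpha$ is badly approximable, every cluster point satisfies $u(B)\ge0$.

These two statements suffice. For each $n$, consider the set of parameters for which $u_\lambda(B)<-2\delta_0/3$ for some $\lambda<1/n$. Consider also the set for which $u_\lambda(B)>-\delta_0/3$ for some $\lambda<1/n$. These sets are open by (F2), and dense by (R) and (D). Their intersection over all $n$ is residual, and $u_\lambda(B)$ does not converge there.

In both families, the cluster points will have the form $u=\varphi+\text{const}$, with $\varphi(A)-\varphi(B)\ge\Delta>0$ uniformly in the parameter. Lemma 6(a), with $f_\lambda=u_\lambda$, will then give
$$u(B)+\Delta\le C\max(-u(B),0).$$
This is (R), with $\delta_0=\Delta/(1+C)$.

**Part 1.** Write $W=W_1(x_1)+W_2(x_2)$ with $W_2=1-\cos x_2$. For $E\in[\frac13,\frac23]$, put
$$b=(b_1,b_2)=\big(\sqrt{E+W_1},\ \sqrt{1-E+W_2}\big).$$
Let $P=P(E)$ be the mean of $b$; the map $E\mapsto P$ is injective. Let $\varphi$ be periodic with $P+D\varphi=b$. Then $H(x,D\varphi)=0$, so $\bar H=0$. Moreover
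$$\varphi(A)-\varphi(B)=\frac12\int_0^\pi\big(b_1(-t)-b_1(t)\big)\,dt>0 .$$
The function $w=u_\lambda-\varphi$ is a viscosity solution of
$$2b\cdot Dw+|Dw|^2=Z,\qquad Z:=(W^3-\lambda u_\lambda)^{1/3}-W.\tag{4.1}$$
The vector field $b/(b_1b_2)$ is divergence free. Integrating (4.1) against $1/(b_1b_2)$ shows that $Dw\to0$ in $L^2$. So the cluster points are of the form $\varphi+\text{const}$.

Introduce the coordinates
$$\theta_i=\frac1{T_i}\int_0^{x_i}\frac{dt}{b_i},\qquad T_i=\int_0^{2\pi}\frac{dt}{b_i}.$$
Then $b\cdot D_x=T_2^{-1}(\alpha,1)\cdot D_\theta$, where $\alpha=T_2/T_1$ is continuous and strictly increasing in $E$.

We have $-\lambda u_\lambda=Z(3W^2+3WZ+Z^2)$, and the quadratic form in parentheses is positive definite. By (2.1), Lemma 6 applies with $f_\lambda=u_\lambda$ and $K_\lambda=T_2Z/2$. The constants in its hypotheses are uniform in $E$. Dropping $|Dw|^2$ from (4.1) verifies the hypothesis of (a), so (R) holds.

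Suppose that $\alpha$ is badly approximable and a cluster point has $u(B)<0$. Take $\psi$ from (b). Since $\varepsilon^4=o(\varepsilon^{7/2})$, we have $2b\cdot D\psi+|D\psi|^2<Z$ everywhere. This contradicts (4.1) at a minimum point of $w-\psi$. So (D) holds.

**Part 2.** The function $\varphi=\cos x_1$ solves $H=0$. Let $u$ be a cluster point and put $v=u-\varphi$. Then, almost everywhere,
$$|Dv|^4+(\omega\cdot Dv)^3+W^2\,\omega\cdot Dv=0 .$$
So $\omega\cdot Dv\le0$. Its integral is zero, hence $\omega\cdot Dv=0$, and then $Dv=0$.

Use $\theta=x/2\pi$ and $K_\lambda=2\pi Q(W^2,-\lambda f_\lambda)$. By (2.1), this meets the hypotheses of Lemma 6. Dropping the quartic term from the discounted equation gives $\omega\cdot D_x(u_\lambda-\varphi)\le Q(W^2,-\lambda u_\lambda)$ a.e. So (R) holds.

Suppose that $\alpha$ is badly approximable and a cluster point has $u(B)<0$. Apply (b) with $f_\lambda=u_\lambda+\eta$, where $0<\eta<-u(B)$. Then $\omega\cdot D_x\psi\le Q(W^2,-\lambda f_\lambda)$, and so
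$$\lambda u_\lambda+H(x,D\varphi+D\psi)\le-\eta\varepsilon^6+O(\varepsilon^8)<0 .$$
This is impossible at a minimum point of $u_\lambda-\varphi-\psi$. So (D) holds, and Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

We use the following results from tame geometry. "Subanalytic" means globally subanalytic, that is, definable in the structure $\mathbb R_{\rm an}$. Bounded subanalytic sets are of this kind.

**(T1)** Subanalytic sets admit finite cell decompositions. A bounded subanalytic function of one variable has one-sided limits [vdD].

**(T2)** If $F(y,x)$ is subanalytic and integrable in $x$ for every $y$, then $\int F(y,x)\,dx$ is a polynomial in subanalytic functions of $y$ and logarithms of positive subanalytic functions of $y$ ([CLR]; [CM, Theorem 1.3]). In particular, it is definable in $\mathbb R_{\rm an,exp}$.

**(T3)** The structure $\mathbb R_{\rm an,exp}$ is o-minimal: each definable subset of $\mathbb R$ is a finite union of points and intervals [DM].

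Normalize $\bar H=0$. Let $L>0$ be a Lipschitz constant for all $u_\lambda$ with $0<\lambda\le1$. Given a trigonometric polynomial $f$, put
$$S_\lambda(x)=\{p\in[-L,L]:\ H(x,p)+\lambda f(x)\le0\}.$$
Call a periodic $L$-Lipschitz function $w$ *$\lambda$-admissible* if its superdifferential satisfies $D^+w(x)\subset S_\lambda(x)$ for all $x$.

**Lemma 7.** Fix $f$ and points $x_1,\dots,x_N\in[0,2\pi]$. The set
$$\{(\lambda,w(x_1),\dots,w(x_N)):\ 0<\lambda\le1,\ w\text{ is }\lambda\text{-admissible}\}$$
is definable in $\mathbb R_{\rm an,exp}$.

*Proof.* We replace arbitrary admissible functions by a family with finitely many parameters.

Let $[a_j(\lambda,x),b_j(\lambda,x)]$ be the $j$-th connected component of $S_\lambda(x)$, in increasing order. Set $a_j=b_j=0$ if there is no such component. These functions are subanalytic on $(0,1]\times[0,2\pi]$. By cell decomposition, there is $M_0$ with the following property. For every $\lambda$, removing at most $M_0$ points from $[0,2\pi]$ leaves open intervals on which the number of components is constant and at most $M_0$, and all $a_j,b_j$ are continuous in $x$.

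**Models.** Fix an integer $M$. A *model* consists of $\lambda$, nodes $0=t_0<\dots<t_M=2\pi$, indices $j_i\le M_0$, weights $\theta_i\in[0,1]$ and a number $w_0$. It defines
$$P=(1-\theta_i)a_{j_i}+\theta_ib_{j_i}\ \text{ on }(t_{i-1},t_i),\qquad\tilde w(x)=w_0+\int_0^xP .$$
Call the model *valid* if:

1. on each $(t_{i-1},t_i)$, $P$ is continuous and $P(x)\in S_\lambda(x)$;
2. at each node $t$, with $0$ and $2\pi$ identified, every $p$ with $P(t+)\le p\le P(t-)$ lies in $S_\lambda(t)$;
3. $\int_0^{2\pi}P=0$.

For a valid model, $\tilde w$ is $\lambda$-admissible. Conditions 1 and 2 are first-order conditions on the parameters in $\mathbb R_{\rm an}$. By (T2), condition 3 and the values $\tilde w(x_i)$ are definable in $\mathbb R_{\rm an,exp}$. It remains to find $M$ such that every admissible $w$ agrees at $x_1,\dots,x_N$ with a valid model having the same $\lambda$.

**The derivative crosses each gap at most once.** A similar observation is used in [ATY] and [GMT]. Let $w$ be admissible. On one of the intervals above, consider two consecutive components and let $g=(b_j+a_{j+1})/2$.

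Since $g(x)\notin S_\lambda(x)$, the function $w-\int g$ has no local maximum. Its maximum over any compact subinterval is therefore attained at an endpoint. Hence it is nonincreasing up to some point and nondecreasing afterwards; either part may be empty. Since $w'\in S_\lambda$ a.e., we have $w'\le b_j$ a.e. before that point and $w'\ge a_{j+1}$ a.e. after it.

Take as nodes all these points, the removed points and the $x_i$. Their number is bounded independently of $\lambda$ and $w$. After adding further nodes, we may assume that there are exactly $M$ intervals, for a fixed $M$. On each interval, $w'$ lies a.e. in a single component $[a_{j_i},b_{j_i}]$. Choose $\theta_i$ so that $P$ and $w'$ have the same integral there, and put $w_0=w(0)$. Then $\tilde w=w$ at the nodes, and conditions 1 and 3 hold.

**Condition 2.** Suppose that $P(t+)\le p\le P(t-)$ and $p\notin S_\lambda(t)$. The graph of $S_\lambda$ is closed. So $P(t\pm)\in S_\lambda(t)$, which makes both inequalities strict, and $p\notin S_\lambda(x)$ for $x$ near $t$.

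Just to the left of $t$, the component containing $P(x)$ therefore lies entirely above $p$. Just to the right, it lies entirely below $p$. Thus $w'>p$ a.e. on the left and $w'<p$ a.e. on the right. It follows that $p\in D^+w(t)\subset S_\lambda(t)$, a contradiction. ∎

*Proof of Theorem 3.* Let $u_{\lambda_n}\to u$ with $\lambda_n\to0$, and fix $\eta>0$. Choose a trigonometric polynomial $f$ with $u-3\eta\le f\le u-\eta$. Choose a grid $x_1,\dots,x_N$ of mesh at most $\eta/L$. Let $\Lambda$ be the set of $\lambda\in(0,1]$ for which some $\lambda$-admissible $w$ satisfies $|w(x_i)-u(x_i)|\le\eta$ for all $i$.

For large $n$ we have $f\le u_{\lambda_n}$, so $u_{\lambda_n}$ is $\lambda_n$-admissible and $\lambda_n\in\Lambda$. By Lemma 7 and (T3), $\Lambda$ contains an interval $(0,\lambda_*)$.

Let $\lambda<\lambda_*$ and take a corresponding $w$. Then $|w-u|\le2\eta$ everywhere, so $w-5\eta\le f$. Hence $w-5\eta$ is a subsolution of the discounted equation. By comparison,
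$$u_\lambda\ge w-5\eta\ge u-7\eta .$$
Since $\eta$ is arbitrary, every cluster point $v$ satisfies $v\ge u$. Exchanging the roles of $u$ and $v$ gives $u=v$. ∎

## 6. Proof of Theorem 4

For small $t>0$, put
$$\psi_0(t)=t^{-2-\sin\log\log(1/t)},\qquad\psi_\pi(t)=t^{-2}.$$
Both functions are strictly decreasing. For $\psi_0$, this holds because $s\mapsto s(2+\sin\log s)$ is strictly increasing. Both are at least $1/t$, and each of their derivatives is bounded by a power of $1/t$. So $e^{-\psi_0}$ and $e^{-\psi_\pi}$ vanish to infinite order at $0$.

We can therefore choose an even function $\varphi\in C^\infty(\mathbb T)$ with $-\frac12\le\varphi'<0$ on $(0,\pi)$ and
$$|\varphi'(x)|=e^{-\psi_y(|x-y|)}\quad\text{for $x$ near }y\in\{0,\pi\}.$$
Let $F(p)=p^4+p^3$ and $V=-F(\varphi')$. Then $\bar H=0$. Since $F'(p)=p^2(4p+3)$, the function $F$ is quasiconvex, and $F'\asymp p^2$ on $[-\frac58,\frac58]$.

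For $|s|\le\frac12$ and small $|e|$, define $Z(s,e)$ by $F(s+Z)=F(s)+e$ and $|s+Z|\le\frac58$. It is continuous, increasing in $e$, and has the sign of $e$. Since $e=\int_s^{s+Z}F'$, (2.1) gives
$$|Z(s,e)|\asymp\frac{|e|}{s^2+|e|^{2/3}}.\tag{6.1}$$

For small $\lambda$, consider the differential equation $w'=Z(\varphi',-\lambda(\varphi+w))$. Its right side is continuous and nonincreasing in $w$. So solutions exist, and the distance between two solutions is nonincreasing in $x$. The interval $[-\varphi(0),-\varphi(\pi)]$ is forward invariant. Hence the period map has a fixed point.

For the resulting periodic solution $w$, the function $\varphi+w$ is a $C^1$ solution of the discounted equation, so it equals $u_\lambda$. Since $w'\to0$ uniformly, every cluster point has the form $u=\varphi+\text{const}$, with $u(\pi)\le0\le u(0)$. By periodicity,
$$\int_{\mathbb T}Z(\varphi',-\lambda u_\lambda)\,dx=0.\tag{6.2}$$

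For $y\in\{0,\pi\}$, put
$$I_y(\lambda)=\int_{|x-y|<\pi/2}\frac{dx}{\varphi'(x)^2+\lambda^{2/3}}\gtrsim1 .$$
Suppose that $I_0/I_\pi\to\infty$ and $u_\lambda\to u$ along a sequence, and that $u(0)>0$. By (6.1), a small neighbourhood of $0$ contributes to (6.2) a negative amount of size $\gtrsim\lambda I_0$. The rest of the circle contributes $O(\lambda I_\pi)$. This is impossible, so $u(0)=0$. In the same way, $I_\pi/I_0\to\infty$ forces $u(\pi)=0$.

It remains to see that both situations occur. Let $T=\frac13\log(1/\lambda)$. Splitting the integral at the levels $\psi_y=T$ and $\psi_y=T/2$ gives
$$\psi_y^{-1}(T)\le\lambda^{2/3}I_y\le2\psi_y^{-1}(T/2)+O(e^{-T}).$$
Thus $\lambda^{2/3}I_\pi\asymp T^{-1/2}$.

- Take $T=t^{-3}$, where $t\to0$ and $\sin\log\log(1/t)=1$. Then $\lambda^{2/3}I_0\ge T^{-1/3}$, so $I_0/I_\pi\to\infty$.
- Take $T=2/t$, where $t\to0$ and $\sin\log\log(1/t)=-1$. Then $\lambda^{2/3}I_0\lesssim T^{-1}$, so $I_\pi/I_0\to\infty$.

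Hence $\varphi-\varphi(0)$ and $\varphi-\varphi(\pi)$ are distinct cluster points. ∎
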